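\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\cC}{{\cal C}}

\title{\bf\Large{Degeneracy of ISK4-free graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is ISK4-free if none of its induced subgraphs is a subdivision of $K_4$. We prove that every graph of minimum degree at least five contains $K_{3,3}$ or a subdivision of $K_4$ as an induced subgraph. Hence $\{$ISK4, $K_{3,3}\}$-free graphs are $4$-degenerate, are $5$-choosable, and have at most $4n-12$ edges on $n\geq 6$ vertices. All three bounds are attained. The main step concerns Trotignon's conjecture that $\{$ISK4, $K_{3,3}$, prism, $K_{2,2,2}\}$-free graphs have a vertex of degree at most three. We prove that such a graph has either such a vertex or a vertex of degree four on the rim of a $4$-wheel.
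\end{abstract}

\section{Introduction}

Graphs are finite, simple and non-null. A graph $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and is \emph{$H$-free} otherwise. An \emph{ISK4} is a subdivision of $K_4$, possibly $K_4$ itself. A graph is \emph{$k$-degenerate} if each of its induced subgraphs has a vertex of degree at most $k$. Such a graph is \emph{$(k+1)$-choosable}: it can be properly colored from any lists of size $k+1$.

Dirac \cite{D52} proved that minimum degree three forces a subdivision of $K_4$ as a subgraph. No minimum degree forces an induced one, because complete bipartite graphs are ISK4-free. By a theorem of K\"uhn and Osthus \cite{KO04}, these graphs are the only obstacle: there is a constant $d$ such that every $\{$ISK4, $K_{3,3}\}$-free graph is $d$-degenerate. This is how ISK4-free graphs were first shown to have bounded chromatic number \cite{LMT12}. The constant obtained in \cite{KO04} is enormous. Much better asymptotic bounds are now known for induced subdivisions of general complete graphs \cite{HMMS26}, but they do not identify $d$. Two conjectures predict that the truth is very small (prisms are defined in Section~\ref{S:2}).

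\begin{conjecture}[L\'ev\^eque, Maffray, Trotignon \cite{LMT12}]\label{conj:1}
Every ISK4-free graph is $4$-colorable.
\end{conjecture}

\begin{conjecture}[Trotignon, see \cite{L17}]\label{conj:2}
Every $\{$ISK4, $K_{3,3}$, prism, $K_{2,2,2}\}$-free graph has a vertex of degree at most three.
\end{conjecture}

Le \cite{L17} observed that the second conjecture implies the first. He avoided degrees altogether, and colored ISK4-free graphs with $24$ colors by studying distance layers. Chen, Chen, Cui, Feng and Liu lowered this to $8$ (see the account in \cite{CL26}). Sharp results have required further excluded subgraphs. Trotignon and Vu\v{s}kovi\'c \cite{TV17} found a vertex of degree at most two when the girth is at least five, and this was then extended to all triangle-free graphs.

\begin{theorem}[Chudnovsky, Liu, Schaudt, Spirkl, Trotignon, Vu\v{s}kovi\'c \cite{CLSSTV19}]
Every $\{$ISK4, $K_{3,3}$, triangle$\}$-free graph is $2$-degenerate.
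\end{theorem}

More recently, Liu, Sun and Wang \cite{LSW26} proved that $\{$ISK4, diamond, bowtie$\}$-free graphs are $3$-colorable, and Cui and Lan \cite{CL26} proved Conjecture~\ref{conj:1} for diamond-free graphs.

We place no restriction on triangles. A \emph{hole} is an induced cycle of length at least four. A \emph{$4$-wheel} consists of a hole of length four, its \emph{rim}, and a vertex adjacent to the whole rim. Our main results are as follows.

\begin{theorem}\label{Thm:1}
Every $\{$ISK4, $K_{3,3}$, prism, $K_{2,2,2}\}$-free graph has a vertex of degree at most three, or a vertex of degree four on the rim of an induced $4$-wheel.
\end{theorem}

\begin{theorem}\label{Thm:2}
Every graph of minimum degree at least five contains an ISK4 or a $K_{3,3}$.
\end{theorem}

Theorem~\ref{Thm:2} is the exact induced counterpart of Dirac's theorem: the optimal value of $d$ is $4$. It also determines the extremal number and the choice number of the class.

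\begin{corollary}\label{Cor:1}
Every $\{$ISK4, $K_{3,3}\}$-free graph is $4$-degenerate and $5$-choosable. If it has $n\geq 6$ vertices, then it has at most $4n-12$ edges. None of these bounds can be improved.
\end{corollary}

Theorem~\ref{Thm:1} stops one configuration short of Conjecture~\ref{conj:2}, and we do not prove that conjecture in full. It does prove it for graphs with no $4$-wheel, a class that includes all diamond-free graphs.

\begin{corollary}\label{Cor:2}
Every $\{$ISK4, $K_{3,3}$, prism, $4$-wheel$\}$-free graph is $3$-degenerate, and $3$ is best possible.
\end{corollary}

Here is the idea of the proof. We grow a connected set for as long as some suitable cycle has no neighbor in it. When the growth stops, either the problem reduces to a smaller one, or all but two vertices of the cycle have their outside neighbors among the centers of wheels on that cycle. A lemma about such centers then supplies a vertex of small degree. This lemma extends Le's lemma on dominated holes in triangle-free graphs \cite[Lemma 3.1]{L17}, and it borrows his choice of three consecutive sectors of maximum total length.

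Section~\ref{S:2} contains notation and basic tools. Theorem~\ref{Thm:1} is proved in Section~\ref{S:3}, and Theorem~\ref{Thm:2} and the corollaries in Section~\ref{S:4}.

\section{Preliminaries}\label{S:2}

From now on, \emph{paths} and \emph{cycles} are induced, so a cycle is a triangle or a hole. The interior of a path $P$ is denoted by $P^*$. We identify induced subgraphs with their vertex sets. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, let $N[X]=X\cup N(X)$, and let $N_C(X)=N(X)\cap C$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (none) of the possible edges between them are present.

A \emph{theta} is a subdivision of $K_{2,3}$. A \emph{prism} consists of two disjoint triangles joined by three disjoint paths, with no further edge. Let $\cC$ be the class of $\{$ISK4, $K_{3,3}$, prism, $K_{2,2,2}\}$-free graphs. A graph in $\cC$ contains no subdivision of $K_{3,3}$, since deleting the interior of a subdivided edge would leave an ISK4.

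The next two results are used only in Section~\ref{S:4}. A \emph{rich square} consists of a hole $u_1u_2u_3u_4$ and at least two pairwise anticomplete paths, called \emph{links}. Each link is either a single vertex complete to the hole, or a path whose ends have two opposite edges of the hole as their neighborhoods in the hole and whose interior is anticomplete to the hole. In particular $K_{2,2,2}$ is a rich square. A \emph{$2$-cutset} is a pair of vertices whose deletion disconnects the graph.

\begin{lemma}[{\cite[Lemma 3.3]{LMT12}}]\label{Lm:K33}
An ISK4-free graph that contains $K_{3,3}$ is complete bipartite, is complete tripartite, or has a clique cutset.
\end{lemma}

\begin{lemma}[{\cite[Lemmas 6.1 and 7.2]{LMT12}}]\label{Lm:prism}
An ISK4-free graph that contains a prism or a rich square is the line graph of a graph of maximum degree at most three, is a rich square, or has a clique cutset or a $2$-cutset.
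\end{lemma}

We also use the following standard fact (see \cite{L17}, where the two outcomes are called confluences). A minimal connected induced subgraph containing three given vertices consists of three paths starting at these vertices. The paths may have length zero. Either they meet in a common end, the \emph{center}, or they are disjoint and their other ends form the \emph{central triangle}. There are no other edges.

Let $C$ be a cycle of a graph in $\cC$ and let $v\notin C$. We say that $v$ is \emph{light} on $C$ if it has one or two neighbors in $C$, and \emph{heavy} on $C$ if it has at least four. It cannot have exactly three, since $C\cup\{v\}$ would be an ISK4. Two or three vertices outside $C$ are \emph{linked} if they lie in a connected induced subgraph of $G\setminus C$ whose other vertices have no neighbor in $C$.

\begin{lemma}\label{Lm:light}
Let $C$ be a cycle of a graph $G\in\cC$.
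\begin{enumerate}
\item[(i)] If $a,b$ are light and linked, and $N_C(a)\cap N_C(b)=\emptyset$, then each of $a,b$ has exactly one neighbor in $C$.
\item[(ii)] There are no three linked vertices whose neighborhoods in $C$ are three distinct singletons.
\item[(iii)] Let $X$ be a set of light vertices, any two and any three of which are linked. Then either some vertex of $C$ is complete to $X$, or there are distinct $x,q\in C$ and $s,s'\in X$ with $N_C(X)=\{x,q\}$, $N_C(s)=\{x\}$ and $N_C(s')=\{q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q$ be a path from $a$ to $b$ with $Q^*$ anticomplete to $C$, and suppose that $a$ has two neighbors in $C$. If $b$ has one, then $C\cup Q$ is an ISK4. So $b$ has two. If the two pairs alternate along $C$, then $C\cup Q$ is a subdivision of $K_{3,3}$. If both pairs are edges, it is a prism. In the remaining case we may assume that the neighbors of $a$ are non-adjacent. Deleting the interior of the arc between them that avoids $N_C(b)$ leaves an ISK4.

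(ii) Take a minimal connected subgraph $H$ linking the three vertices. If $H$ has a center, then $C\cup H$ is an ISK4. Suppose that $H$ has a central triangle. If $C$ is a triangle, then $C\cup H$ is a prism. Otherwise one of the three arcs of $C$ between the attachments has a non-empty interior, and deleting this interior leaves an ISK4.

(iii) If two of the sets $N_C(a)$, $a\in X$, are disjoint, then (i) and (ii) give the second outcome. So suppose that these sets pairwise intersect but have no common vertex. Then there are $a_1,a_2,a_3\in X$ with neighborhoods $\{c_1,c_2\}$, $\{c_2,c_3\}$, $\{c_1,c_3\}$ in $C$.

If $C$ is a hole, we may assume that $c_1c_2\notin E(G)$. Delete the interior of the arc from $c_1$ to $c_2$ that avoids $c_3$, and add a path linking $a_1$ and $a_2$. The result is an ISK4.

If $C$ is a triangle, take a minimal connected subgraph $H$ linking $a_1,a_2,a_3$. These three vertices do not form a triangle, since $G$ is $K_{2,2,2}$-free. So we may assume that $a_1$ is not the center of $H$ and is not in its central triangle. Then $H\cup\{c_1,c_2\}$ is an ISK4 or a prism.
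\end{proof}

\begin{lemma}\label{Lm:theta}
Let $G\in\cC$, let $r,v$ be distinct non-adjacent vertices, and let $K$ be a connected set that is disjoint from and anticomplete to $\{r,v\}$.
\begin{enumerate}
\item[(i)] There is no theta $J$, disjoint from $K$, whose vertices of degree three are $r,v$ and such that $N_J(K)=N_J(r)$.
\item[(ii)] Let $X$ be a set of common neighbors of $r$ and $v$, each with a neighbor in $K$. Then $|X|\leq 3$. If $|X|=3$, then $X$ is a path, and so $X\cup\{r,v\}$ is a $4$-wheel with $v$ on its rim.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a shortest path $Q$ that joins two vertices of $N_J(r)$ and has its interior in $K$. If the third vertex of $N_J(r)$ is anticomplete to $Q^*$, then $J\cup Q$ is an ISK4. Otherwise $Q^*$ is a single vertex, and $J\cup Q$ is a subdivision of $K_{3,3}$.

(ii) By (i), three vertices of $X$ do not form a stable set. They do not span one edge or three edges either, since together with $r,v$ they would contain an ISK4. So any three of them form a path. Four of them would therefore form a hole, and with $r,v$ a $K_{2,2,2}$.
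\end{proof}

\section{Proof of Theorem \ref{Thm:1}}\label{S:3}

All graphs in this section belong to $\cC$. We first study how two heavy vertices on a hole interact.

Let $y$ be heavy on a hole $C$. A \emph{sector} of $y$ is a subpath of $C$ of positive length whose ends are adjacent to $y$ and whose interior is anticomplete to $y$. It is \emph{long} if it has length at least two. The vertex $y$ has at least four sectors. When $y$ is understood, we write $Z_P$ for the cycle formed by $y$ and a sector $P$. It is shorter than $C$.

\begin{lemma}\label{Lm:edge}
Two heavy vertices on a hole $C$ are not both complete to an edge of $C$.
\end{lemma}

\begin{proof}
Suppose that heavy vertices $y,y'$ are complete to the edge $uu'$, where $C=uu'c_1\ldots c_mu$. They are non-adjacent, since $G$ is $K_4$-free. If both have a neighbor in $\{c_2,\ldots,c_{m-1}\}$, then a path between them through this set forms an ISK4 with $u,u'$. So we may assume that $N_C(y)=\{u,u',c_1,c_m\}$. We have $m\geq 3$, for otherwise $C\cup\{y,y'\}$ is a $K_{2,2,2}$.

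Let $c_j$ and $c_l$ be the first and last neighbors of $y'$ in $c_1\ldots c_m$, so that $j<l$. If $l\geq j+2$, then $u$ has exactly three neighbors in the hole $yc_1\ldots c_jy'c_l\ldots c_my$. So $l=j+1$, and by symmetry we may assume that $l<m$. Now the triangles $yuc_m$ and $c_jy'c_l$ form a prism with the paths $yc_1\ldots c_j$, $uy'$ and $c_m\ldots c_l$.
\end{proof}

\begin{lemma}\label{Lm:single}
Let $y,y'$ be heavy on a hole $C$, and let $P$ be a sector of $y$. Suppose that $y'$ has a neighbor $u\in P^*$ and is not heavy on $Z_P$. Then $N_P(y')=\{u\}$, and each of the two sectors of $y'$ with end $u$ contains at least three neighbors of $y$.
\end{lemma}

\begin{proof}
Let $t,t'$ be the ends of $P$, and let $t^-$ be the neighbor of $t$ in $C\setminus P$.

Suppose that $y'$ has two neighbors in $P$. These are its only neighbors in $Z_P$, and we may assume that $t'$ is not one of them. The path $C\setminus(P\cup\{t^-\})$ contains a neighbor of $y'$ and a neighbor of $t'$. Take a shortest path from $y'$, through this path, to a vertex $w\neq y'$ with a neighbor in $Z_P$. Then $N_{Z_P}(w)\subseteq\{y,t'\}$, contrary to Lemma~\ref{Lm:light}(i). Hence $N_P(y')=\{u\}$.

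By symmetry it remains to consider the sector $S$ of $y'$ that starts at $u$ and contains $t'$. Let $u'$ be its other end and let $Z=S\cup\{y'\}$. Since $y'$ has at least three neighbors outside $P$, we have $t^-\notin S$. Let $a$ be the neighbor of $u$ in $P$ on the side of $t$. The only edge between $Z$ and the subpath of $P$ from $t$ to $a$ is $au$. Thus $y$ and $a$ are linked with respect to $Z$, and $N_Z(a)=\{u\}$.

Suppose that $S$ contains at most two neighbors of $y$. Then $y$ is light on $Z$, and Lemma~\ref{Lm:light}(i) gives $N_Z(y)=\{t'\}$. So $u'$ lies in the interior of the next sector $P'$ of $y$, which runs from $t'$ to $t''$, say. Let $b$ be the neighbor of $y'$ in $P'$ closest to $t''$, unless that neighbor is $u'$; in that case let $b$ be the vertex following $u'$ towards $t''$. Then $\emptyset\neq N_Z(b)\subseteq\{u',y'\}$, and $y$ and $b$ are linked through $t''$. By Lemma~\ref{Lm:light}(i), $b$ has only one neighbor in $Z$. But now $y,a,b$ contradict Lemma~\ref{Lm:light}(ii).
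\end{proof}

\begin{lemma}\label{Lm:next}
Let $y,y'$ be heavy on a hole $C$, and let $P,P'$ be distinct sectors of $y$ with a common end $t'$. If $y'$ is heavy on $Z_P$ and has a neighbor in $P'\setminus t'$, then $y'$ is heavy on $Z_{P'}$.
\end{lemma}

\begin{proof}
Suppose that $y'$ is light on $Z_{P'}$. Let $t$ be the other end of $P$, and let $g$ be the neighbor of $t'$ in $P$. As $y'$ has at least three neighbors in $P$, we have $t\neq g$. The only edges between $P\setminus t'$ and $Z_{P'}$ are $ty$ and $gt'$.

If $y'$ has two neighbors in $P'$, then it is non-adjacent to $y$. It is linked to $t$ through its neighbor in $P$ closest to $t$, which is neither $g$ nor $t'$. This contradicts Lemma~\ref{Lm:light}(i). So $y'$ has exactly one neighbor in $P'$, and this neighbor is not $t'$. If $yy'\in E(G)$, then $y'$ and $g$ are linked through the neighbor of $y'$ in $P$ closest to $t'$, again contrary to Lemma~\ref{Lm:light}(i). If $yy'\notin E(G)$, then $y',t,g$ contradict Lemma~\ref{Lm:light}(ii).
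\end{proof}

The next lemma shows that heavy vertices cannot cover a hole twice over, except near $4$-wheels. Given a set $Y$, call a vertex \emph{weak} for $Y$ if it has at most one neighbor in $Y$ or lies on the rim of a $4$-wheel of $G$.

\begin{lemma}\label{Lm:weak}
Let $C$ be a hole of length at least five, let $Y$ be a set of vertices heavy on $C$, and let $M$ consist of three consecutive vertices of $C$. Then at least two vertices of $C\setminus M$ are weak for $Y$.
\end{lemma}

\begin{proof}
We use induction on $|C|$. We may assume that $|Y|\geq 2$. Choose $y\in Y$ and three consecutive sectors $P_1,P_2,P_3$ of $y$ so that the path $R=P_1\cup P_2\cup P_3$ is as long as possible. Every $y'\in Y\setminus y$ has at least three neighbors in $R$. Indeed, if it had at most two, then it would have at least two outside $R$, and three consecutive sectors of $y'$ would properly cover $R$.

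Call a sector $P$ of $y$ \emph{full} if some vertex of $Y\setminus y$ is heavy on $Z_P$, and every vertex of $Y$ with a neighbor in $P^*$ is heavy on $Z_P$. A full sector is long.

\begin{claim}\label{Cl:full}
Every $y'\in Y\setminus y$ is heavy on $Z_P$ for some full sector $P$.
\end{claim}

\begin{proof}
If a vertex of $Y\setminus y$ has a neighbor in $P_i^*$ and is not heavy on $Z_{P_i}$, then by Lemma~\ref{Lm:single} it has at most two neighbors in $R$, which is impossible. So it is enough to show that $y'$ is heavy on one of $Z_{P_1},Z_{P_2},Z_{P_3}$.

Suppose not. Then the neighbors of $y'$ in $R$ are among the four ends of these sectors. Hence $y'$ is adjacent to both ends of some $P_i$ and to a third neighbor $w$ of $y$ in $R$. By Lemma~\ref{Lm:edge}, $w$ has no neighbor in $P_i$, so $N_{Z_{P_i}}(w)=\{y\}$. Since $y'$ is light on $Z_{P_i}$, it is non-adjacent to $y$. Now $y'$ and $w$ contradict Lemma~\ref{Lm:light}(i).
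\end{proof}

\begin{claim}\label{Cl:two}
If $P$ is full, then either two vertices of $P^*$ are weak for $Y$, or $P$ has length two and its three vertices are weak for $Y$.
\end{claim}

\begin{proof}
If $P$ has length two, then $Z_P$ is the rim of a $4$-wheel. Otherwise apply the induction hypothesis to the hole $Z_P$, the set $Y_P$ of vertices of $Y\setminus y$ heavy on it, and the triple formed by $y$ and the ends of $P$. A vertex of $P^*$ has the same neighbors in $Y$ as in $Y_P$.
\end{proof}

Suppose that some full sector $P$ satisfies $P^*\cap M=\emptyset$. Since $C\setminus P$ has at least two vertices, $M$ contains at most one end of $P$, and Claim~\ref{Cl:two} completes the proof. So we may assume that $M$ meets the interior of every full sector.

If there are two full sectors, then they share the middle vertex of $M$, and each contains exactly one further vertex of $M$. By Claim~\ref{Cl:two}, each contains a weak vertex outside $M$. These two vertices are distinct, since $y$ has at least four sectors.

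So we may assume that there is exactly one full sector $P$. By Claim~\ref{Cl:full}, every vertex of $Y\setminus y$ is heavy on $Z_P$. Let $P',P''$ be the sectors next to $P$, and let $w',w''$ be their ends outside $P$. These ends are distinct. As $P'$ and $P''$ are not full, Lemma~\ref{Lm:next} shows that $y$ is the only neighbor of $w'$ and of $w''$ in $Y$. Hence $w',w''$ are weak, and we are done unless one of them, say $w'$, is in $M$. In that case $M$ consists of $w'$, an end of $P$ and one vertex of $P^*$. Then $w''\notin M$, and Claim~\ref{Cl:two} gives a second weak vertex in $P\setminus M$.
\end{proof}

Call a vertex \emph{low} in $G$ if it has degree at most three, or has degree four and lies on the rim of a $4$-wheel of $G$. If a vertex is low in an induced subgraph that contains all its neighbors, then it is low in $G$.

We prove a rooted form of Theorem~\ref{Thm:1}. A \emph{frame} of $G$ is a partition $(A,L,F)$ of $V(G)$, together with a vertex $r$ called the \emph{hub}, such that $F\neq\emptyset$, $A$ is anticomplete to $F$, and one of the following holds.
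\begin{itemize}
\item Type 1: $A=\{r\}$, $L=N(r)$, and $F$ contains a cycle.
\item Type 2: $r\in L$, the set $A$ is non-empty and connected, $N(A)=L\setminus r$, and $r$ is complete to $L\setminus r$.
\item Type 3: $A=\emptyset$, $L$ is a clique, and $r\in L$.
\end{itemize}

\begin{lemma}\label{Lm:frame}
If $(A,L,F)$ is a frame of a graph $G\in\cC$, then some vertex of $F$ is low in $G$.
\end{lemma}

\begin{proof}
Choose a counterexample with $|V(G)|$ minimum. Subject to this, prefer Type 2 to Type 1 and Type 1 to Type 3. Subject to this, minimize $|F|$.

Call a cycle \emph{clean} if it lies in $F$ and no vertex of $F$ is heavy on it. All heavy vertices on a clean cycle belong to $L$.

\begin{claim}\label{Cl:local}
Let $v\in F$, and let $U$ be one of the following sets.
\begin{itemize}
\item In Types 2 and 3, $U=L$.
\item In Type 1, $U$ is the set of heavy vertices on a clean cycle $C$ such that $v\in C$ or $|N_C(v)|\leq 1$.
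\end{itemize}
Then $|N_U(v)|\leq 3$. If equality holds, then $v$ is non-adjacent to $r$, the set $N_U(v)$ is a path complete to $r$, and $v$ is on the rim of a $4$-wheel.
\end{claim}

\begin{proof}
In Type 3 we have $|N_U(v)|\leq 2$, since $G$ is $K_4$-free. In Type 1 we may assume that $U\neq\emptyset$, and we apply Lemma~\ref{Lm:theta}(ii) with $K=C\setminus N[v]$. In Type 2, if $vr\notin E(G)$, we apply it with $K=A$.

Finally, suppose that the type is 2, that $vr\in E(G)$, and that $v$ has two neighbors in $L\setminus r$. They are non-adjacent. Together with $v$ and a path through $A$, they form a hole in which $r$ has exactly three neighbors. This is impossible, so $|N_U(v)|\leq 2$.
\end{proof}

In Types 2 and 3, Claim~\ref{Cl:local} shows that a vertex of $F$ with at most one neighbor in $F$ would be low. So $F$ contains a cycle in every type. A shortest cycle of $F$ is clean.

In Types 1 and 2, let $B$ be a maximal connected set that contains $A$ and is disjoint from and anticomplete to some clean cycle. In Type 3, let $B=\emptyset$. Put
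$$S=(L\cup N(B))\setminus B\qquad\text{and}\qquad F'=V(G)\setminus(B\cup S).$$
Then $F'\subseteq F$, the set $F'$ is anticomplete to $B$, and $F'$ contains a clean cycle. We have $S=N(B)$, unless the type is 3, or the type is 2 and $B=A$. In these two \emph{exceptional} cases, $S=L$ and $F'=F$.

\begin{claim}\label{Cl:hit}
Let $C$ be a clean cycle in $F'$. Every vertex of $S$ has a neighbor in $C$. Any two and any three vertices of $S$ are linked with respect to $C$.
\end{claim}

\begin{proof}
A vertex of $N(B)$ has a neighbor in $C$ by the maximality of $B$. Any other vertex $w\in S$ belongs to $L$ and is complete to $L\setminus w$. Suppose that $w$ has no neighbor in $C$, and let $D$ be the component of $G\setminus N[w]$ containing $C$. Then $D\subseteq F$, and $(\{w\},N(D),D)$ is a frame of Type 1 of the subgraph induced on $N[D]\cup\{w\}$. This frame precedes ours: either our frame has Type 3, or it has Type 2 and $A$ has been deleted. So $D$ contains a low vertex, a contradiction.

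Vertices of $N(B)$ are linked through $B$. A pair or triple that includes a vertex of $S\setminus N(B)$ is connected already.
\end{proof}

Call a clean cycle $C$ in $F'$ \emph{one-sided} if some vertex of $C$ is adjacent to every vertex of $S$ that is light on $C$. Among the clean cycles in $F'$, choose $C$ with as few heavy vertices as possible and, subject to this, one-sided if possible. Let $Y$ be the set of heavy vertices on $C$, and let $X=S\setminus Y$. Then $Y\subseteq S\cap L$, and every vertex of $X$ is light on $C$.

\begin{claim}\label{Cl:oneside}
The cycle $C$ is not one-sided.
\end{claim}

\begin{proof}
Suppose that $z\in C$ is complete to $X$.

Assume first that $z$ is complete to $S$. If $S=N(B)$, then $(B,S\cup\{z\},F'\setminus z)$ is a frame of Type 2 with hub $z$. In the exceptional cases $L\cup\{z\}$ is a clique. (In Type 2, $z$ is adjacent to $r$, so $|L|\leq 2$ by Claim~\ref{Cl:local}.) Then $(\emptyset,L\cup\{z\},F\setminus z)$ is a frame of Type 3 of $G\setminus A$. In each case the new frame precedes ours and gives a low vertex in $F$, a contradiction.

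So some $y\in Y$ is non-adjacent to $z$. Let $D$ be the component of $(G\setminus B)\setminus N[z]$ containing $y$. Then $D\subseteq F'\cup Y$. Since $y$ has at least two neighbors in the path $C\setminus N[z]$, the set $D$ contains a cycle. Let $G'$ be induced on $(N[D]\setminus B)\cup\{z\}$. It has the frame $(\{z\},N(D)\setminus B,D)$ of Type 1. This frame precedes ours, because $B\neq\emptyset$ unless our frame has Type 3. So some $v\in D$ is low in $G'$.

Vertices of $D\cap F'$ keep all their neighbors in $G'$, so $v\in Y$. All neighbors of $v$ in $C$ belong to $G'$. Hence $v$ has exactly four neighbors in $G'$, they all lie in $C$, and $v$ is on the rim of a $4$-wheel of $G'$. The vertex $v'$ opposite to $v$ on this rim is adjacent to three consecutive vertices of $C$, all of them neighbors of $v$. So $v'\notin C$ and $v'$ is heavy on $C$, contrary to Lemma~\ref{Lm:edge}.
\end{proof}

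By Claims~\ref{Cl:hit} and~\ref{Cl:oneside} and Lemma~\ref{Lm:light}(iii), there are distinct $x,q\in C$ and $s,s'\in X$ such that
$$N_C(X)=\{x,q\},\qquad N_C(s)=\{x\},\qquad N_C(s')=\{q\}.$$
Call the one or two components of $C\setminus\{x,q\}$ the \emph{arcs}. For an arc $I$, let $W_I$ be the component of $F'\setminus N(X)$ containing $I$.

\begin{claim}\label{Cl:tree}
$W_I$ is a tree, and every vertex of $F'\setminus W_I$ has at most one neighbor in $W_I$.
\end{claim}

\begin{proof}
Otherwise $F'$ contains a cycle with at most one vertex outside $W_I$. Let $Z$ be a shortest such cycle. Suppose that $w\in F$ is heavy on $Z$. Then $w$ has a neighbor in $W_I$, so $w\notin B\cup X$, and hence $w\in F'$. Some sector of $w$ lies in $W_I$, and with $w$ it forms a shorter cycle of the same kind. This is impossible, so $Z$ is clean.

By Claim~\ref{Cl:hit}, every vertex of $X$ has a neighbor in $Z$, but it has none in $W_I$. Hence $Z$ has a vertex outside $W_I$ that is complete to $X$, and all vertices of $X$ are light on $Z$. The heavy vertices on $Z$ therefore lie in $Y$, and by the choice of $C$ they are exactly the vertices of $Y$. Thus $Z$ is one-sided, contrary to the choice of $C$.
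\end{proof}

In particular, the only neighbors of $x$ and $q$ in $W_I$ are the corresponding ends of $I$. If there is a second arc $J$, then $W_I$ and $W_J$ are distinct components of $F'\setminus N(X)$.

\begin{claim}\label{Cl:legs}
For each arc $I$, the only vertices of $F'\setminus W_I$ with a neighbor in $W_I$ are $x$ and $q$.
\end{claim}

\begin{proof}
Suppose that $p$ is another such vertex. Then $p$ has a neighbor $t\in X$, so $p\notin C$. As $C$ is clean, $p$ has at most two neighbors in $C$. If it has one in each of two arcs, then $p$ and $t$ contradict Lemma~\ref{Lm:light}(i). So, after renaming the arcs if necessary, we may assume that $N_C(p)\subseteq I\cup\{x,q\}$.

Let $p=p_1,\ldots,p_k$ be a shortest path such that $p_2,\ldots,p_k\in W_I\setminus I$ and $p_k$ has a neighbor $f\in I$. By Claim~\ref{Cl:tree}, the only edges between this path and $C$ are $p_kf$ and possibly $px$ and $pq$.

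Suppose that $p$ is adjacent to neither $x$ nor $q$. Then $t$ and $p_k$ are linked, so by Lemma~\ref{Lm:light}(i), $t$ has only one neighbor in $C$. By symmetry let it be $x$. Now $t,s',p_k$ are linked, contrary to Lemma~\ref{Lm:light}(ii).

So we may assume that $px\in E(G)$. The vertices $p$ and $x$ form a cycle with the path of $W_I$ between their neighbors. By Claim~\ref{Cl:tree}, a vertex of $F$ outside this cycle has at most one neighbor in that path, so the cycle is clean. By Claim~\ref{Cl:hit}, $s'$ has a neighbor in it, and this neighbor must be $p$.

If $k=1$, then $N_C(p)=\{x,f\}$, and $p,s'$ contradict Lemma~\ref{Lm:light}(i). If $k\geq 2$ and $pq\in E(G)$, then $p,p_k$ contradict Lemma~\ref{Lm:light}(i). If $k\geq 2$ and $pq\notin E(G)$, then $p,p_k,s'$ contradict Lemma~\ref{Lm:light}(ii).
\end{proof}

Hence all neighbors of vertices of $W_I$ lie in $W_I\cup\{x,q\}\cup Y$. If $W_I\neq I$, then a vertex of $W_I$ farthest from $I$ has exactly one neighbor outside $Y$, and it is low by Claim~\ref{Cl:local}. So $W_I=I$ for each arc, and therefore
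\begin{equation}\label{Eq:deg}
\deg(v)=2+|N_Y(v)|\qquad\text{for every } v\in C\setminus\{x,q\}.
\end{equation}
As none of these vertices is low, each has at least two neighbors in $Y$. In particular $|Y|\geq 2$, so $C$ has length at least five by Lemma~\ref{Lm:edge}.

\begin{claim}\label{Cl:three}
If $uv$ is an edge of $C$ and $v$ has three neighbors in $Y$, then $u$ has at most one.
\end{claim}

\begin{proof}
The frame has Type 1 or 2, since in Type 3 no vertex of $F$ has three neighbors in $L$. By Claim~\ref{Cl:local}, $N_Y(v)$ is a path $y_1y_2y_3$ complete to $r$, and $vr\notin E(G)$. By Lemma~\ref{Lm:edge}, $u$ is adjacent to at most one of $y_1,y_2,y_3$.

We first show that $ur\notin E(G)$. Otherwise the type is 2. If $u$ is adjacent to $y_1$, then $y_1$ has exactly three neighbors in the hole $ruvy_3r$. The case of $y_3$ is symmetric. If $u$ is adjacent to neither, then $r,u,v$ and a path from $y_1$ to $y_3$ through $A$ form an ISK4.

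Now suppose that $u$ has two neighbors in $Y$. One of them, $y_4$, is not in $\{y_1,y_2,y_3\}$. It is adjacent to $r$ and not to $v$. It is not adjacent to both $y_1$ and $y_3$, since $r$ would have exactly three neighbors in the hole $vy_1y_4y_3v$. Moreover $uy_1$ and $y_4y_3$ are not both edges, since the triangles $vy_1u$ and $y_3ry_4$ would form a prism. The same holds with $y_1$ and $y_3$ exchanged. So we may assume that $y_3$ is adjacent to neither $u$ nor $y_4$.

Then $ry_3vuy_4r$ is a hole, and no vertex has exactly three neighbors in it. Hence $y_2$ is adjacent to $u$ or $y_4$, while $y_1$ is adjacent to both or to neither. If $y_1$ is adjacent to both, then $y_2$ is not adjacent to $u$, and $\{r,y_1,y_2,y_4\}$ is a clique. So $y_1$ is adjacent to neither, and the paths $ry_1v$, $ry_3v$, $ry_4uv$ form a theta.

Let $K=A$ in Type 2, and let $K=C\setminus N[\{u,v\}]$ in Type 1. Each of $y_1,y_3,y_4$ has a neighbor in $K$. In Type 1 this is because it is heavy on $C$ and misses one of $u,v$. Also $K$ is connected and anticomplete to $\{r,u,v\}$. This contradicts Lemma~\ref{Lm:theta}(i).
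\end{proof}

We now choose a set $M$ of three consecutive vertices of $C$. If some $v\in C\setminus\{x,q\}$ has three neighbors in $Y$, then by Claim~\ref{Cl:three} its neighbors in $C$ are $x$ and $q$. There is only one such $v$, since $|C|\geq 5$, and we take $M=\{x,v,q\}$. Otherwise we take any $M$ containing $x$. In both cases, by Claim~\ref{Cl:local}, every vertex of $C\setminus(M\cup\{q\})$ has exactly two neighbors in $Y$.

By Lemma~\ref{Lm:weak}, one of these vertices is weak for $Y$. It therefore lies on the rim of a $4$-wheel, and it has degree four by (\ref{Eq:deg}). So it is low, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
We may assume that $G$ has at least two vertices. Choose any vertex $r$, and apply Lemma~\ref{Lm:frame} to the frame $(\emptyset,\{r\},V(G)\setminus r)$ of Type 3.
\end{proof}

\section{Proof of Theorem \ref{Thm:2}}\label{S:4}

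It remains to deal with prisms and $K_{2,2,2}$. To pass through cutsets, we prove a rooted statement.

\begin{lemma}\label{Lm:rooted}
Let $G$ be $\{$ISK4, $K_{3,3}\}$-free, and let $Q\neq V(G)$ be a clique, possibly empty. Then some vertex outside $Q$ has degree at most four.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. Suppose that $G$ has a clique cutset $K$, possibly empty. Some component $D$ of $G\setminus K$ is disjoint from $Q$. Applying the induction hypothesis to $D\cup K$ and the clique $K$ gives the required vertex in $D$. So we may assume that $G$ has no clique cutset.

Suppose that $G$ has a $2$-cutset $\{a,b\}$. Then $ab\notin E(G)$, and both $a$ and $b$ have a neighbor in every component of $G\setminus\{a,b\}$. Let $D$ be such a component disjoint from $Q$, and let $P$ be a path from $a$ to $b$ through another component. Let $G'$ be obtained from $D\cup\{a,b\}$ by adding the edge $ab$.

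An ISK4 or a $K_{3,3}$ in $G'$ would have to use $ab$. Replacing this edge by $P$ would give an ISK4 or a proper subdivision of $K_{3,3}$ in $G$, and the latter contains an ISK4. So $G'$ is $\{$ISK4, $K_{3,3}\}$-free. Applying the induction hypothesis to $G'$ and the clique $\{a,b\}$ gives the required vertex in $D$.

By Lemma~\ref{Lm:prism}, three cases remain. If $G$ is the line graph of a graph of maximum degree at most three, then all its vertices have degree at most four. If $G$ is a rich square, then some link is disjoint from $Q$, and its vertices have degree at most four. Otherwise $G\in\cC$. If $Q=\emptyset$, we apply Theorem~\ref{Thm:1}. If $Q\neq\emptyset$, we apply Lemma~\ref{Lm:frame} to the frame $(\emptyset,Q,V(G)\setminus Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
Take $Q=\emptyset$ in Lemma~\ref{Lm:rooted}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:1}]
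The class is hereditary, so Theorem~\ref{Thm:2} gives $4$-degeneracy, and hence $5$-choosability. A $K_4$-free graph on six vertices has at most $12$ edges, by Tur\'an's theorem. The bound $4n-12$ follows by induction, deleting a vertex of degree at most four.

For sharpness, consider $K_{2,2,n-4}$ with $n\geq 6$. It contains neither $K_4$ nor $K_{3,3}$. Every ISK4 other than $K_4$ has a vertex anticomplete to one of its edges, and this cannot happen in a complete multipartite graph. So $K_{2,2,n-4}$ belongs to the class. It has minimum degree four and $4n-12$ edges.

For $n\geq 260$ it is not $4$-choosable. Give the four vertices of the two small parts pairwise disjoint lists of size four. Give $256$ of the other vertices the $256$ transversals of these lists. Every coloring of the first four vertices then exhausts the list of one of the others.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:2}]
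The graph $K_{2,2,2}$ contains a $4$-wheel, so the class is a hereditary subclass of $\cC$, and Theorem~\ref{Thm:1} applies. A hole of length five together with a vertex complete to it belongs to the class and has minimum degree three.
\end{proof}

Combining Theorem~\ref{Thm:2} with Lemma~\ref{Lm:K33} describes all ISK4-free graphs of large minimum degree.

\begin{corollary}
An ISK4-free graph of minimum degree at least five is complete bipartite, is complete tripartite, or has a clique cutset.
\end{corollary}

By induction on the number of vertices, this also colors every ISK4-free graph with five colors.

\section{Conclusion}

The degeneracy, the maximum number of edges and the choice number of $\{$ISK4, $K_{3,3}\}$-free graphs are now known exactly. What remains of Conjecture~\ref{conj:2} is to remove the second outcome of Theorem~\ref{Thm:1}. This outcome arises in only two places in the proof: a vertex sharing a three-vertex path with the hub (Claim~\ref{Cl:local}), and a full sector of length two (Claim~\ref{Cl:two}). We have not been able to eliminate these two cases.

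\end{document}
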